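\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\|#1\|}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Boxx}{\mathrm{Box}}
\newcommand{\BH}{\mbox{\sc BH}}

\begin{document}
\title{The Expressive Power of Arithmetic Circuits over Sets of Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
An {\em arithmetic circuit} builds a set of natural numbers from its inputs by Boolean operations, sumsets and product sets. We characterize the functions such circuits define, up to raising the numbers in the output to a fixed power. They are the functions given by formulas of bounded arithmetic on finitely many Boolean combinations of effectively open classes. Thus a set lies in the bounded hierarchy if and only if, for some $e$, the set of $e$th powers of its elements is definable, and the definable predicates are exactly the Boolean combinations of recursively enumerable ones. For feasible numerical functions away from the diagonal, no powers are needed: every logspace function with $f(n)\geq n+n^\delta$ is definable, as are $2^n$ and $n!$. Close to the diagonal there is a new obstruction, which shows that $n+\omega(n)$ is not definable.
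\end{abstract}

\section{Introduction}
\label{sec:intro}
Write $\N$ for the natural numbers, zero included, and $\bbP$ for the collection of subsets of $\N$. An {\em arithmetic circuit} is a term built from set variables and the constants $\emptyset$, $\N$ and $\set{n}$ by means of union, intersection, complement and the operations
\[
X+Y=\set{m+n\mid m\in X,\ n\in Y},\qquad
X\bullet Y=\set{mn\mid m\in X,\ n\in Y}.
\]
A circuit with $a$ variables defines a {\em set-function} $\bbP^a\to\bbP$; when $a=0$, it defines a set. It defines the {\em numerical function} $f:\N^a\to\N$ if it maps each tuple $(\set{n_1},\ldots,\set{n_a})$ to $\set{f(n_1,\ldots,n_a)}$. Our subject is the question raised by Pratt-Hartmann and D\"untsch~\cite{PD}: what can be defined in this way?

The formalism looks weak. A gate hands on a single set, and so there is no evident way to use one number twice: the set $x\bullet x$ contains the squares of the elements of $x$, but mixed in with all their other products. The interesting definitions in the literature exploit particular facts of number theory. For instance, the primes are the numbers other than 1 that are not products of two such numbers, and the Fermat numbers are singled out among the numbers $2^m+1$ by a divisibility property.

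These circuits were introduced by McKenzie and Wagner~\cite{MW}, who generalized the integer expressions of Stockmeyer and Meyer~\cite{SM}. Most later work concerns the complexity of decision problems for restricted sets of gates~\cite{Barth,GRTW,Sacher}; the algebraic side is treated in~\cite{DP}. Je\.z and Okhotin~\cite{JO} represent every recursive set, by working with positional notation, but they do so with systems of equations rather than single terms. The work closest to ours is~\cite{PD}. It shows that every definable set belongs to the bounded hierarchy $\BH$, and that no definable numerical function takes infinitely many values lying below their arguments. On the positive side, it obtains one definable numerical function that is not polynomially bounded, using a deep theorem on primitive roots, and asks whether exponential growth is possible.

We show that these two upper bounds are close to the whole truth. Theorem~\ref{theo:main} characterizes the definable set-functions, up to replacing each output number $m$ by $m^e$. It contains a converse to the bound $\BH$, and an exact description of the definable predicates. Theorem~\ref{theo:logspace} dispenses with the exponent for numerical functions: every logspace function exceeding its argument by $n^\delta$ is definable. Hence a logspace function which stays that far from the diagonal, on either side, is definable unless the obstruction of~\cite{PD} applies to it. Theorem~\ref{theo:words} shows that some such gap is necessary, and that the function $n+\omega(n)$ is undefinable, where $\omega(n)$ counts the primes dividing $n$.

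The paper is organized as follows. Section~\ref{sec:prelim} fixes terminology and recalls the facts we need. Section~\ref{sec:sim} shows how a circuit can evaluate a first-order formula in infinitely many finite structures at once, and Section~\ref{sec:out} converts the outcome into conditions on residues. Section~\ref{sec:sets} applies this to sets and set-functions, and Section~\ref{sec:num} to numerical functions. Section~\ref{sec:conclusion} records what remains open.

\section{Preliminaries}
\label{sec:prelim}
{\em Definable} always means definable by an arithmetic circuit. We write $c+X$ for $\set{c}+X$, and $cX$ for $\set{c}\bullet X$. Intervals are intervals of integers. A {\em predicate} is a set-function with values $\set{0}$ (true) and $\emptyset$ (false), and a subclass of $\bbP^a$ is definable if it is the truth set of a definable predicate.

We use the following from~\cite{PD}. Residue classes are definable, as is the set $\Pow_p$ of powers of any prime $p$. So is the function $\Min$, which keeps only the least element of a set. The circuit $x\bullet\set{0}$ tests for non-emptiness. The definable classes are closed under Boolean operations, and we may make {\em definitions by cases} over finitely many of them. A function $f:\N\to\N$ is {\em regressive} if $\set{f(n)\mid f(n)<n}$ is infinite; no regressive function is definable~\cite[Section~5.1]{PD}.

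A {\em bounded formula} is a formula over $(+,\cdot,0,1,\leq)$, possibly with atoms $t\in x_i$, in which all quantifiers are bounded by terms. A set-function is {\em rudimentary} if it has the form $\vec x\mapsto\set{m\mid\varphi(m,\vec x)}$ with $\varphi$ bounded. The relations on $\N$ given by bounded formulas without set variables make up $\BH$. A class is {\em effectively open} if it has the form $\set{\vec x\mid F(\vec x)\neq\emptyset}$ with $F$ rudimentary. By the usual normal form theorem, these are the $\Sigma^0_1$ classes, that is, the unions of recursively enumerable families of basic open subsets of $\bbP^a$. Call $F$ {\em piecewise rudimentary} if $\bbP^a$ is covered by finitely many Boolean combinations of effectively open classes, on each of which $F$ agrees with a rudimentary function. For $e\geq1$, put
\[
F^{[e]}(\vec x)=\set{m^e\mid m\in F(\vec x)}.
\]

We also use finite structures with domain $[0,H)$, carrying the ternary relations of addition and multiplication and unary predicates $X_1,\ldots,X_k$. The unqualified word {\em formula} refers to the first-order language of these structures. The {\em width} of a formula is the number of distinct variables in it; variables may be re-used. The relation `the $i$th binary digit of $u$ is 1' is expressed by one formula in all such structures~\cite[Theorem~1.17]{Imm}.

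Iterated sums, iterated products and division with remainder of binary numbers can be computed in logarithmic space~\cite{CDL,HAB}. The inverse of $b$ modulo a prime power $\pi^\nu$ is $b^{\pi-2}\sum_{i<\nu}(1-b^{\pi-1})^i$. Hence Chinese remaindering modulo prime powers is also in logarithmic space, provided that the primes are given in unary. The next lemma is the argument of Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep}, with attention paid to width.

\begin{lemma}
\label{lma:nep}
Let $\cM$ be a logspace machine whose input is a list of numbers. There is an $s$ such that, for every $k$, some formula $\theta(v,w)$ of width at most $s$ has the following property. If $H$ is large enough and $X_1,\ldots,X_k$ are non-empty, then $\theta(v,w)$ holds just in case $\cM$ accepts $(H-1,v,w,\min X_1,\ldots,\min X_k)$.
\end{lemma}
\begin{proof}
Write each entry with $\lambda=\lceil\log_2H\rceil$ digits. For large $H$, the input has length at most $\lambda^2$. Its $i$th symbol is described by a disjunction with one term for each entry. The terms can share variables, so the width does not depend on $k$. A configuration of $\cM$ has $O(\log\lambda)$ bits, and reachability in at most one step is expressible in a width depending only on $\cM$.

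For large $H$, a number below $H$ can hold a list of $\lceil\sqrt\lambda\rceil+1$ configurations. Quantify existentially over such a list, and universally over its consecutive pairs. This turns a formula for reachability in at most $t$ steps into one for $t\lceil\sqrt\lambda\rceil$ steps. The running time is at most $\lambda^c$, with $c$ depending only on $\cM$, so $2c$ repetitions suffice. \qed
\end{proof}

\section{Evaluating formulas by circuits}
\label{sec:sim}
We shall run one computation for each number $Q$ in a sparse set. To keep the computations apart, we record $Q$ in the low digits of every number used.

\subsection{Marked sets}
The sparse sets come from a variant of the construction of the Fermat numbers in~\cite{PD}.

\begin{lemma}
\label{lma:scales}
For $p$ prime, $\kappa\geq2$, and any $r$ and $i_0$, the set of numbers $p^{2^i}$ with $i\geq i_0$ and $i\equiv r\pmod\kappa$ is definable.
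\end{lemma}
\begin{proof}
The set $S=p^2\big(\Pow_p\cap(1+(p^2-1)\N)\big)$ consists of the $p^{2m}$ with $m\geq1$, and $D=1+pS$ of the $p^d+1$ with $d\geq3$ odd. The order of $p$ modulo $p^d+1$ is $2d$. So $p^{2m}\in1+D\bullet\N$ if and only if $m$ has an odd divisor $d\geq3$, and
\[
S\setminus(1+D\bullet\N)=\set{p^{2^i}\mid i\geq1}.
\]
Put $t=2^\kappa-1$. Then $p$ has order $t$ modulo $p^t-1$, and 2 has order $\kappa$ modulo $t$. The condition $i\equiv r\pmod\kappa$ is therefore a congruence condition on $p^{2^i}$. It remains to adjust finitely many elements. \qed
\end{proof}

Fix a prime $p$. A {\em frame} consists of a power $W$ of $p$ and a definable set $\cQ$ of numbers of the form $p^{2^i}$, none less than $W$. Thus $W$ divides every $Q\in\cQ$, and $WQ$ divides every larger member of $\cQ$. A statement holds for {\em large} frames if it holds whenever $W$ is large enough and $\min\cQ$ is large enough in terms of $W$. For $c\geq0$ and $0<t<W$, consider the definable set
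\[
U(c,t)=c+\cQ\bullet(t+W\N)=\bigcup_{Q\in\cQ}(c+tQ+WQ\N).
\]
If $y\equiv c+tQ\pmod{WQ}$, then the largest power of $p$ dividing $y-c$ lies in $[Q,WQ)$. Consequently, $y$ and $c$ determine both $Q$ and $t$. A subset $Z$ of $U(c,t)$ is said to have {\em type} $(c,t)$, and we put $Z^Q=Z\cap(c+tQ+WQ\N)$.

\begin{lemma}
\label{lma:fibre}
Let $Z_1$ and $Z_2$ have types $(c_1,t_1)$ and $(c_2,t_2)$, with $c_1,c_2\geq1$ and $c_1t_2+c_2t_1<W$. Then
\begin{align*}
(Z_1+Z_2)\cap U(c_1+c_2,\,t_1+t_2)&=\textstyle\bigcup_Q(Z_1^Q+Z_2^Q),\\
(Z_1\bullet Z_2)\cap U(c_1c_2,\,c_1t_2+c_2t_1)&=\textstyle\bigcup_Q(Z_1^Q\bullet Z_2^Q).
\end{align*}
For the first identity, it is enough that $t_1+t_2<W$.
\end{lemma}
\begin{proof}
Take $z_1\in Z_1^Q$ and $z_2\in Z_2^{Q'}$. If $Q=Q'$, expanding the sum and the product shows that they lie in the stated sets $U$. If $Q<Q'$, then $z_2\equiv c_2\pmod{WQ}$, whence
\[
z_1+z_2\equiv c_1+c_2+t_1Q,\qquad z_1z_2\equiv c_1c_2+c_2t_1Q\pmod{WQ}.
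\]
In both cases the coefficient of $Q$ is positive, but smaller than the required one. The case $Q>Q'$ is symmetric. \qed
\end{proof}

We denote the two sets of Lemma~\ref{lma:fibre} by $Z_1\oplus Z_2$ and $Z_1\otimes Z_2$. Let $\cA$ be the smallest set of polynomials in $q$ which contains $1+q$ and is closed under sums, products and the addition of 1. A {\em family} $X$ assigns a set $X_Q\subseteq\N$ to each $Q\in\cQ$; it may also depend on $W$ and on the inputs of the circuit. For $P\in\cA$, put
\[
\rep{X}_P=\bigcup_{Q\in\cQ}\big(P(Q)+WQ\,X_Q\big),\qquad [P]=\rep{\set{0}}_P.
\]
We call $P$ the {\em offset}. As soon as $W>P'(0)$, these sets have type $(P(0),P'(0))$. Since $[1+q]=1+\cQ$, induction using Lemma~\ref{lma:fibre} shows that $[P]$ is then definable. Inside a family, a polynomial stands for its value at $Q$. For a constant family $x$, and for any families $X$ and $Y$, large frames satisfy
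\begin{align}
\rep{x}_{1+q}&=1+\cQ\bullet(1+Wx),\label{eq:const}\\
\rep{X}_{P_1}\oplus\rep{Y}_{P_2}&=\rep{X+Y}_{P_1+P_2},\label{eq:sum}\\
\rep{X}_{P_1}\otimes\rep{Y}_{P_2}&=\rep{\set{P_2a+P_1b+WQab\mid a\in X,\ b\in Y}}_{P_1P_2}.\label{eq:prod}
\end{align}
Moreover, $X\mapsto\rep{X}_P$ commutes with union, intersection and difference.

Say that $X$ is {\em available in degree $d$} if there is a $P\in\cA$ of degree at most $d$ such that $\rep{X}_P$ is definable in all large frames. The offset $P$ must not depend on the frame. By~\eqref{eq:sum} with $Y=\set{0}$, two families available at offsets $P_1$ and $P_2$ can both be moved to $P_1+P_2$. So the families available in degree $d$ are closed under $+$, $\cup$, $\cap$ and $\setminus$. By~\eqref{eq:prod} with $Y=\set{0}$, if $X$ is available in degree $d$ and $g\in\cA$, then $gX$ is available in degree $d+\deg g$. In particular, $\set{g}=g\set{1}$ and $[0,g)=\N\setminus(\set{g}+\N)$ are available in degree $1+\deg g$.

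\subsection{Formulas}
We fix the polynomials
\[
H=(q+2)^7,\qquad E=H^5,\qquad B=H^6.
\]
They lie in $\cA$. So do $H-1$ and $E-1$, because $(q+2)^m-1=(1+q)\sum_{i<m}(q+2)^i$. Tuples from $[0,H)$ will be coded as numerals in base $B$. The product of two marked sets supplies the graph of multiplication.

\begin{lemma}
\label{lma:mul}
For distinct positive integers $i,j,l$, the family
\[
E-1+\set{B^ia+B^jb+B^lc\mid a,b,c<H,\ ab=c}
\]
is available.
\end{lemma}
\begin{proof}
Let $P$, of degree 8, be a common offset for $[0,H)$ and $\set{1}$. Put $g_m=B^m+P$ and $T=WQ$. Both families can be moved to any of the offsets $g_m$. Applying~\eqref{eq:prod} to $\rep{[0,H)}_{g_j}\otimes\rep{[0,H)}_{g_i}$ and to $\rep{\set{1}}_{g_l}\otimes\rep{[0,H)}_P$, we obtain the families $\set{g_ia+g_jb+Tab\mid a,b<H}$ and $\set{P+g_lc+Tc\mid c<H}$. Hence the following are available:
\begin{align*}
Y_1&=\set{P+g_ia+g_jb+g_lc+Tab\mid a,b,c<H},\\
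Y_2&=\set{P+g_ia+g_jb+g_lc+Tc\mid a,b,c<H}.
\end{align*}
In a large frame, $P\leq H^2$ and $T\leq H$. Each displayed number therefore equals $B^ia+B^jb+B^lc+u$ with $u\leq4H^3<E$, and its digits in base $B$ determine $a$, $b$, $c$ and $u$. So $Y_1\cap Y_2$ has one element for each triple with $ab=c$, and no others. Add $[0,E)$, which causes no carry since $2E\leq B$, and intersect with $E-1+B^i[0,H)+B^j[0,H)+B^l[0,H)$. \qed
\end{proof}

Given a number $n$ and sets $Y_1,\ldots,Y_k$, let $\fS_Q$ be the structure with domain $[0,H(Q))$ and predicates
\begin{equation}
\label{eq:oracle}
X_j=\set{v<H(Q)\mid n+1+Q+WQv\in Y_j}.
\end{equation}
If we take $Y_j=n+\rep{x}_{1+q}$, which is definable from $\set{n}$ and $x$ by~\eqref{eq:const}, then $X_j=x\cap[0,H(Q))$ for every $Q$. We then say that $x$ is {\em fed} to $X_j$. The number $n$ will be 0 until Section~\ref{sec:num}.

The next proof evaluates a formula by the familiar operations of relational algebra. A circuit cannot subtract, so it cannot delete a digit. Instead, it fills the digit up to its greatest value and counts that value as part of the offset.

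\begin{lemma}
\label{lma:sim}
For every $s$ there is a $d_0$ with the following property. For each formula $\varphi(v)$ of width at most $s$, there are $P\in\cA$ and $G\in\cA\cup\set{0}$, of degree at most $d_0$, such that in every large frame some circuit maps $(\set{n},Y_1,\ldots,Y_k)$ to
\[
n+\bigcup_{Q\in\cQ}\set{P(Q)+WQ(G(Q)+v)\mid\fS_Q\models\varphi(v)}.
\]
\end{lemma}
\begin{proof}
Call a family $X$ {\em available above $n$} if $n+\rep{X}_P$ is definable from $(\set{n},\vec Y)$, where $P$ is an offset as before. Every available family has this property. So does $X_j$, since $Y_j\cap(n+U(1,1))$ represents a family whose intersection with $[0,H)$ is $X_j$. For the appropriate set $U$, we have
\[
((n+Z_1)+Z_2)\cap(n+U)=n+(Z_1\oplus Z_2).
\]
Hence the families available above $n$ are closed under the addition of available families, and so under $\cup$, $\cap$ and $\setminus$. These operations only add offsets together, and so do not raise the greatest degree in use.

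Copying values by means of equality, rewrite $\varphi$ in the variables $v_0,\ldots,v_{s+3}$ so that: its free variable is $v_0$; unary predicates are applied only to $v_0$; and each arithmetic atom has three distinct arguments other than $v_0$. For a subformula $\psi$, let $\code{\psi}$ be the family of codes $\sum_iB^iv_i$ of the tuples satisfying $\psi$ in $\fS_Q$. Put $\Boxx_K=\sum_{i\notin K}B^i[0,H)$, and $\Boxx=\Boxx_\emptyset$. We claim that $G+\code{\psi}$ is available above $n$ for some $G\in\cA\cup\set{0}$.

For the atoms with distinct arguments, we have
\begin{align*}
\code{X_j(v_0)}&=X_j+\Boxx_{\set{0}},\\
\code{v_i=v_j}&=(B^i+B^j)[0,H)+\Boxx_{\set{i,j}},\\
\code{v_i+v_j=v_l}&=\big((B^i+B^l)[0,H)+(B^j+B^l)[0,H)+\Boxx_{\set{i,j,l}}\big)\cap\Boxx .
\end{align*}
Adding $\Boxx_{\set{i,j,l}}$ to the family of Lemma~\ref{lma:mul} gives $E-1+\code{v_iv_j=v_l}$. For a negation, take the difference from $G+\Boxx$. For a conjunction, move $G_1+\code{\psi_1}$ and $G_2+\code{\psi_2}$ to the common shift $G_1+G_2$, and intersect.

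For $\exists v_i\,\psi$, put $G^*=G+B^i(H-1)$. Since $2H\leq B$, the sum of two digits causes no carry, and therefore
\[
\Big(\big(G+\code{\psi}+B^i[0,H)\big)\cap\big(G^*+\Boxx_{\set{i}}\big)\Big)+B^i[0,H)
=G^*+\code{\exists v_i\,\psi}.
\]
This proves the claim. Every shift and offset used is a sum of polynomials from a finite list depending only on $s$, which bounds the degrees. Finally, intersect $G+\code{\varphi}$ with $G+[0,H)$. \qed
\end{proof}

\section{From marked sets to residues}
\label{sec:out}
Lemma~\ref{lma:sim} produces only marked numbers. To reach the others, we add a long stretch of a residue class. Whether $u$ lies in the sum will then depend on the residue of $u$.

Fix $\beta\geq1$ and $k\geq2$, and odd primes $p<p_1<\cdots<p_k<p^2$; these exist by Bertrand's postulate. Let $W_j$ be the least power of $p_j$ exceeding $\beta+3$. Choose $\kappa$ with $2^\kappa\geq4\beta+4$. Given $r$ and $i_0$, the {\em scales} are the members of
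\[
\Lambda=\set{2^i\mid i\geq i_0,\ i\equiv r\ (\mathrm{mod}\ \kappa)},
\]
and we take $\cQ=\set{p^L\mid L\in\Lambda}$. At the scale $L$ we write
\[
Q=p^L,\qquad Q_j=p_j^L,\qquad M_j=W_jQ_j,\qquad I_L=[Q,Q^{2\beta+2}].
\]
We always assume $i_0$ large, so that $Q<M_j<Q^3$. If $L'<L$ are scales, then every element of $I_{L'}$ is at most $\sqrt Q$. In particular, the intervals $I_L$ are disjoint. For $t\in\set{0,1,2}$, put $\gamma_{j,t}=2+t+(\beta+1+t)Q_j$, which is less than $M_j$.

\begin{lemma}
\label{lma:class}
There are definable sets $C_{j,t}=\bigcup_{L\in\Lambda}C_{j,t}^L$ with the following properties. The set $C_{j,t}^L$ is included in $[Q,Q^{2\beta+1}]$ and in the class of $\gamma_{j,t}$ modulo $M_j$, and it contains all members of that class up to $Q^\beta$.
\end{lemma}
\begin{proof}
Work with the prime $p_j$, in the frame $(W_j,\set{p_j^L\mid L\in\Lambda})$. Put
\[
C_{j,0}=U(2,\beta+1)\setminus\big(\rep{\N}_{1+q}\oplus[(1+q)^\beta]\big),\qquad
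C_{j,t+1}=C_{j,t}\oplus[1+q].
\]
Then $C_{j,t}^L$ consists of the members of $\gamma_{j,t}+M_j\N$ that are less than $(1+Q_j)^\beta+(1+t)(1+Q_j)$. This bound lies between $Q^\beta$ and $Q^{2\beta+1}$. \qed
\end{proof}

From now on, machines receive some constants as part of their input. We list these constants in unary in the binary expansion of a number $z$, and feed $\set{z}$ to an extra predicate. The formula supplied by Lemma~\ref{lma:nep} does not depend on $z$. We may therefore choose $z$ after the formula, and even let it describe the offset that Lemma~\ref{lma:sim} assigns to that formula. Knowing $p$, a logspace machine can recover $L$ from the first entry $H(Q)-1$ of its input.

Let $J\subseteq[1,k]$ have one or two elements, and put $M_J=\prod_{j\in J}M_j$, so that $M_J<H(Q)$. Given a formula $\chi(w)$, call $u$ {\em good at $L$} if $u\equiv w\pmod{M_J}$ for some $w$ satisfying $\chi$ in $\fS_Q$.

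\begin{lemma}
\label{lma:out}
For every $s$ there is a $d\geq11$ with the following property. Let $\beta\geq d$, let $k$, the primes, $r$ and $J$ be as above, and let $\chi(w)$ have width at most $s$. Then, in every large frame of the above form, there is a circuit $\rho$ such that, for all $n$ and $\vec Y$:
\begin{enumerate}
\item[\textup{(i)}] every element of $\rho(\set{n},\vec Y)$ has the form $n+u$, where, for some $L\in\Lambda$, the number $u$ lies in $I_L$ and is good at $L$;
\item[\textup{(ii)}] if $u$ is good at $L\in\Lambda$ and $Q^d\leq u\leq Q^\beta$, then $n+u\in\rho(\set{n},\vec Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a logspace machine whose constants are $p$, $W$, $\beta$, $t$, the $p_j$ and $W_j$ for $j\in J$, and the coefficients of a polynomial $O$. It checks that
\begin{equation}
\label{eq:check}
O(Q)+WQv+\gamma_{j,t}\equiv w\pmod{M_j}\qquad\text{for all }j\in J.
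\end{equation}
Let $\theta$ be its formula, and put $\varphi(v)=\exists w\,(\chi(w)\wedge\theta(v,w))$. The width of $\varphi$ is bounded in terms of $s$. Take $d_0$, $P$ and $G$ from Lemma~\ref{lma:sim}, and set $d=d_0+11$.

For $t\in\set{0,1,2}$, put $O_t=P+WqG+t(1+q)$, and feed in the constants with $O=O_t$. Adding $[1+q]$ by means of $\oplus$, $t$ times, we obtain a circuit for $n+A_t$, where
\[
A_t=\bigcup_{L\in\Lambda}A_t^L,\qquad
A_t^L=\set{O_t(Q)+WQv\mid\fS_Q\models\varphi(v)}\subseteq[Q,Q^d].
\]
Let $C_t=\bigcap_{j\in J}C_{j,t}$, and define $\rho$ to be $\bigcap_{t=0}^2(n+A_t+C_t)$.

For (ii), let $w$ witness that $u$ is good. As $WQ$ is prime to $M_J$, for each $t$ there is a $v<M_J$ satisfying~\eqref{eq:check} with $O=O_t$. Then $a=O_t(Q)+WQv$ lies in $A_t$. The number $u-a$ lies in $[0,Q^\beta]$ and is congruent to $\gamma_{j,t}$ modulo $M_j$ for each $j\in J$. So it belongs to $C_t$.

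For (i), suppose that $u=a_t+b_t$, with $a_t\in A_t$ and $b_t\in C_t$, for all three values of $t$. Each summand comes from some scale, and $u\in I_L$ for the larger of the two scales. Thus $L$ does not depend on $t$. Fix $j\in J$. If $a_t$ comes from a scale below $L$, then
\[
(u-\gamma_{j,t})\bmod M_j\leq\sqrt Q .
\]
This holds for at most one $t$, as the $\gamma_{j,t}$ are more than $\sqrt Q$ apart modulo $M_j$. If $b_t$ comes from a scale below $L$, then
\[
(u-O_t(Q))\bmod WQ\leq\sqrt Q,
\]
which likewise holds for at most one $t$. So for some $t$ both summands come from $L$, and~\eqref{eq:check} shows that $u$ is good at $L$. \qed
\end{proof}

\section{Definable sets and set-functions}
\label{sec:sets}
An $e$th power of a small number can be recognized from its residues, taken two at a time. This gives the main step of the characterization.

\begin{lemma}
\label{lma:powers}
If $F$ is rudimentary, then $F^{[e]}$ is definable for all sufficiently large $e$.
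\end{lemma}
\begin{proof}
Let $F$ be given by the bounded formula $\varphi(m,\vec x)$. Choose $c\geq2$ such that, for $m\geq2$, every number met in evaluating $\varphi(m,\vec x)$ is less than $m^c$. Take $n=0$, and feed $x_i$ to $X_i$. There is then a formula $\varphi^*(m)$ which is equivalent in $\fS_Q$ to $\varphi(m,\vec x)$ whenever $m\geq2$ and $m^c<Q$.

Let $\theta(m,w)$ be the formula of a logspace machine which checks that $\sqrt Q\leq m^c<Q$ and that $w\equiv m^e\pmod{M_J}$. Here $c$, $e$ and the data describing the moduli are supplied as constants. Put $\chi(w)=\exists m\,(\varphi^*(m)\wedge\theta(m,w))$. This formula is independent of $e$, and hence so is the number $d$ of Lemma~\ref{lma:out}. Writing
\[
S_L=\set{m\in F(\vec x)\mid\sqrt Q\leq m^c<Q},
\]
we see that $u$ is good at $L$ just in case $u\equiv m^e\pmod{M_J}$ for some $m\in S_L$.

Now let $e\geq2cd$, $\beta=e$ and $k=e(2\beta+3)+1$. Let $\tau_r$ be the intersection of the circuits $\rho$ over all two-element sets $J$, using the same $W$ and $i_0$ throughout. We claim that $\tau_r$ defines $\set{m^e\mid m\in S_L,\ L\in\Lambda}$. If $m\in S_L$, then $Q^d\leq m^e\leq Q^\beta$, so $m^e\in\tau_r$ by Lemma~\ref{lma:out}(ii).

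Conversely, let $u\in\tau_r$. Then $u\in I_L$ for a unique scale $L$, and for every $J$ there is an $m\in S_L$ with $m^e\equiv u\pmod{M_J}$. As $0<u\leq Q^{2\beta+2}$ and $k>4\beta+4$, there is a $j$ such that $p_j^{L/2}$ does not divide $u$. Suppose $m^e\equiv u\pmod{p_j^L}$, and write $m=p_j^\nu m'$ with $m'$ prime to $p_j$. Then $u$ determines $\nu$, and it determines $(m')^e$ modulo $p_j^{L/2}$. The units modulo $p_j^{L/2}$ form a cyclic group, and $m'<\sqrt Q<p_j^{L/2}$ if $m\in S_L$. Hence at most $e$ elements of $S_L$ satisfy this congruence.

One of these elements $m$ must therefore serve for at least $2\beta+3$ of the $k-1$ sets $J=\set{j,l}$. It follows that $m^e$ and $u$ are congruent modulo a number exceeding $Q^{2\beta+3}$. So they are equal, and the claim is proved.

As $L$ runs through all large powers of 2, the intervals $[\sqrt Q,Q)$ cover a final segment of $\N$. Thus $\bigcup_{r<\kappa}\tau_r$ defines $F^{[e]}$, apart from the contributions of finitely many $m$. For each of these, $\varphi(m,\vec x)$ is a Boolean combination of conditions $j\in x_i$, and we finish with a definition by cases. \qed
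\end{proof}

\begin{theorem}
\label{theo:main}
For $a\geq0$ and $F:\bbP^a\to\bbP$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $F$ is piecewise rudimentary;
\item[\textup{(ii)}] $F^{[e]}$ is definable for all sufficiently large $e$;
\item[\textup{(iii)}] $F^{[e]}$ is definable for some $e\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is rudimentary, then $G^{[e]}\bullet\set{0}$ tests whether $G$ is non-empty. By Lemma~\ref{lma:powers}, every effectively open class is therefore definable. A further use of that lemma on each piece, with a definition by cases, shows that (i) implies (ii). Clearly (ii) implies (iii).

For the last implication, we show by induction that every circuit defines a piecewise rudimentary function; this extends the proof of~\cite[Theorem~2]{PD}. At each gate, refine the pieces so that the arguments $A$ and $A'$ are rudimentary on each. Boolean operations, sums, and membership of a positive number in $A\bullet A'$ are expressed by bounded formulas. The number 0 lies in $A\bullet A'$ if and only if it lies in one factor and the other is non-empty. So we subdivide the piece according to which of $A$ and $A'$ are non-empty, and these are effectively open conditions. Finally, $F(\vec x)=\set{m\mid m^e\in F^{[e]}(\vec x)}$. \qed
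\end{proof}

No single exponent works for all $F$. Indeed, the rudimentary function which takes the integer part of the $(e+1)$th root of each element yields, on taking $e$th powers, a regressive numerical function. The case $a=0$ of the theorem reads as follows.

\begin{corollary}
\label{cor:sets}
A set $S$ belongs to $\BH$ if and only if $\set{m^e\mid m\in S}$ is definable for some $e\geq1$.
\end{corollary}

Taking $S=\N$ gives definable sets of zeta-dimension $1/e$, so the zero-one law suggested by Doty {\em et al.}~\cite{Doty} fails. In the next two results, the exponent disappears.

\begin{corollary}
\label{cor:pred}
A class $K\subseteq\bbP^a$ is definable if and only if it is a finite Boolean combination of effectively open classes. A relation $R\subseteq\N^a$ is the restriction to singletons of a definable class if and only if it is a finite Boolean combination of recursively enumerable relations.
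\end{corollary}
\begin{proof}
A predicate $F$ satisfies $F^{[e]}=F$, and it is piecewise rudimentary exactly when its truth set is such a combination. An effectively open class restricts to a recursively enumerable relation. Conversely, a recursively enumerable $R$ is the restriction of the effectively open class $\set{\vec x\mid R\cap(x_1\times\cdots\times x_a)\neq\emptyset}$. \qed
\end{proof}

As a by-product, there is a circuit $\tau$ for which the question whether $0\in\tau(\set{n})$ is the halting problem. So the membership problem of~\cite{MW}, listed as open in~\cite{Sacher}, is undecidable.

\begin{corollary}
Arithmetic circuits with the extra gate $x\mapsto\set{\lfloor\sqrt m\rfloor\mid m\in x}$ define exactly the piecewise rudimentary functions. In particular, they define exactly the sets in $\BH$.
\end{corollary}
\begin{proof}
The new gate preserves rudimentary functions. Conversely, applying it $t$ times to $F^{[2^t]}$ gives $F$. \qed
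\end{proof}

\section{Numerical functions}
\label{sec:num}
\subsection{Functions away from the diagonal}
Call $f:\N^a\to\N$ {\em output-logspace} if $\min(f(\vec n),2^\ell)$ can be computed in logarithmic space from $\vec n$ in binary and $\ell$ in unary. All logspace functions have this property. So do $2^n$ and $n!$, by iterated multiplication.

To define such a function, we carry out the whole computation in the gap between the greatest argument $n$ and the value. This is the purpose of the shift by $n$ in Lemma~\ref{lma:sim}. The gap may be far too short to hold $n$ itself. However, the residues of $n$ can be read from the positions at which the sets $C_{j,0}$ meet the gap.

\begin{theorem}
\label{theo:logspace}
Let $f:\N^a\to\N$ be output-logspace, with $a\geq1$, and let $\delta>0$. Write $n=\max(n_1,\ldots,n_a)$. There is an arithmetic circuit $\tau$ such that
\[
\tau(\set{n_1},\ldots,\set{n_a})=\set{f(\vec n)}\qquad\text{whenever }f(\vec n)\geq n+n^\delta .
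\]
\end{theorem}
\begin{proof}
We may assume $\delta\leq1$. Put $g=f(\vec n)-n$ and $n_0=0$. The singleton $\set{n}=\Min\big(\bigcap_i(n_i+\N)\big)$ is definable from the arguments. We use the setting of Section~\ref{sec:out} with $k=2\beta+3$, where $\beta\geq11$ will be chosen shortly. For $0\leq i\leq a$ and $1\leq j\leq k$, let $Y_{ij}=n_i+C_{j,0}$. By~\eqref{eq:oracle}, the corresponding predicate of $\fS_Q$ is
\[
X_{ij}=\set{v<H(Q)\mid n-n_i+1+Q+WQv\in C_{j,0}}.
\]
The numbers tested here exceed $Q$, and lie within $Q^{10}$ of one another. Elements of $C_{j,0}$ from scales below $L$ are at most $\sqrt Q$. An element from a scale above $L$ is more than $Q^{10}$ away from every other element. Hence, if $X_{ij}$ has at least two elements, they all arise from $C_{j,0}^L$. In that case,
\[
n-n_i\leq Q^{2\beta+1}\qquad\text{and}\qquad
n-n_i+1+Q+WQ\min X_{ij}\equiv\gamma_{j,0}\pmod{M_j}.
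\]
Call $L$ {\em legible} if every $X_{ij}$ has at least two elements. At a legible scale, the numbers $\min X_{ij}$ determine all the differences $n-n_i$, and so $\vec n$, by the Chinese remainder theorem. If $n+Q^{11}\leq Q^\beta$, then $L$ is legible, because each $X_{ij}$ is then a whole residue class modulo $M_j$ within $[0,H(Q))$.

Consider the following logspace machine, whose constants are $p$, $W$, $\beta$, the $p_j$ and $W_j$, a number $d\leq\beta$, and an index $l$. It recovers $\vec n$ as just described, and computes $\min(f(\vec n),2^\ell)$ for the least $\ell$ with $2^\ell>Q^{2\beta+2}$. It accepts just in case
\[
Q^d\leq g<Q^{2d}\qquad\text{and}\qquad w\equiv g\pmod{M_l}.
\]
(If $f(\vec n)\geq2^\ell$, the first condition fails.) Let $\chi(w)$ say that $L$ is legible and that the machine accepts. By Lemma~\ref{lma:nep}, the width of $\chi$ has a bound depending on $f$ alone, and not on $k$ or on the constants. We may therefore take $d$ from Lemma~\ref{lma:out}, and only then set $\beta=\lceil2d/\delta\rceil+11$. Let $\tau_r$ be the intersection, over $1\leq l\leq k$, of the circuits $\rho$ for $J=\set{l}$.

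Suppose $n+u\in\tau_r$. Then $u\in I_L$ for a legible scale $L$, at which $Q^d\leq g<Q^{2d}$ and $u\equiv g\pmod{M_l}$ for every $l$. The product of the $M_l$ exceeds $Q^{2\beta+3}$, so $u=g$.

Conversely, suppose that $g\geq n^\delta$ and that $g$ is large. Some power $L$ of 2 satisfies $Q^d\leq g<Q^{2d}$, and it is a scale for one value of $r$. Since $n<Q^{2d/\delta}$, this scale is legible. By Lemma~\ref{lma:out}(ii), $n+g\in\tau_r$.

Thus $\bigcup_{r<\kappa}\tau_r$ is as required, except on tuples with $g\geq n^\delta$ for which $g$ is below a fixed bound. There are finitely many of these, and we deal with them by cases. \qed
\end{proof}

\begin{corollary}
\label{cor:dichotomy}
Let $f:\N\to\N$ be output-logspace, and suppose that, for some $\delta>0$, we have $|f(n)-n|\geq n^\delta$ for all large $n$. Then $f$ is definable if and only if it is not regressive.
\end{corollary}
\begin{proof}
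Necessity is the result of~\cite{PD} recalled in Section~\ref{sec:prelim}. If $f$ is not regressive, it takes only finitely many values at the arguments where $f(n)<n+n^\delta$. Since $f$ is computable, Corollary~\ref{cor:pred} lets us test for each of these values. Elsewhere, apply Theorem~\ref{theo:logspace}. \qed
\end{proof}

For example, $2^n$ and $n!$ are definable, which answers the question of~\cite[Section~5.3]{PD}. So is every polynomial with rational coefficients that maps $\N$ into $\N$. For rational $\alpha>0$, the function $\lfloor\alpha n\rfloor$ is definable exactly when $\alpha\geq1$. The theorem also shows why further negative results in this range will be hard to obtain.

\begin{corollary}
If some polynomial-time computable function with $f(n)\geq2n$ for all $n$ is not definable, then $\mbox{\sc LogSpace}\neq\mbox{\sc PTime}$.
\end{corollary}

\subsection{Functions close to the diagonal}
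When the value lies just above the argument, the circuit has few positions to work in, and each gate holds one bit for each position. This limits how irregular the function can be. The limit applies even if gates computing arbitrary predicates are allowed.

\begin{theorem}
\label{theo:words}
Let $g:\N\to\N$, and suppose that $n\mapsto n+g(n)$ is defined by an arithmetic circuit with arbitrary predicate gates. Then there is a $C$ such that, for every $m\geq1$, there are at most $C^m$ distinct words
\[
\big(\min(g(n+1),m),\ \ldots,\ \min(g(n+m),m)\big)\qquad\text{with }n\geq2m.
\]
\end{theorem}
\begin{proof}
Following~\cite[Section~3]{PD}, express $\bullet$ by means of the emptiness predicate and the operation $X\circ Y=(X\setminus\set{0})\bullet(Y\setminus\set{0})$. Replacing the maximal predicate sub-circuits by truth-values, in all possible ways, gives finitely many circuits over $+$, $\circ$ and the Boolean operations. At each argument, one of them has the same value as the original circuit. For any sub-circuit $\sigma$ of these, write $\sigma^*=\sigma(\emptyset)$. Then $\sigma(\set{n})$ and $\sigma^*$ agree below $n$.

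Fix $m$, and make a list of the following sets: every $\sigma^*$; for each sub-circuit $\sigma_1+\sigma_2$, the set $(\sigma_1^*\setminus[0,m))+(\sigma_2^*\setminus[0,m))$; and for each sub-circuit $\sigma_1\circ\sigma_2$, the set $(\sigma_1^*\setminus\set{0,1})\bullet(\sigma_2^*\setminus\set{0,1})$. The length of the list does not depend on $m$. The {\em view} at $n$ records which listed sets contain $n+i$, for each $i$ with $|i|<m$. We claim that, for $n\geq2m$, the view at $n$ determines which $i\in[0,m)$ satisfy $n+i\in\sigma(\set{n})$.

We use induction on $\sigma$; variables, constants and Boolean gates are immediate. Consider the representations $n+i=a+b$ at a sum gate. If $a,b\geq m$, then $a,b<n$, and the existence of such a representation is recorded in the view. If, say, $b<m$, then membership of $b$ does not depend on $n$. In this case $|a-n|<m$, so membership of $a$ is given by the view when $a<n$, and by the inductive hypothesis otherwise. At a product gate, factors $a,b\geq2$ are both less than $n$, and are again covered by the view. If one factor is 1, the inductive hypothesis applies to the other. This proves the claim.

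The word in the theorem is therefore determined by the traces of the listed sets on an interval of length $3m$, together with $m$ choices among the finitely many circuits. This is $O(m)$ bits in all. \qed
\end{proof}

It follows that the gap in Theorem~\ref{theo:logspace} cannot be omitted. If $n$ has $\ell$ binary digits, put $t=\lfloor\frac12\log_2\ell\rfloor$ and $m=2^t$. Cut the digits following the leading one into blocks of length $t$, and let $g(n)$ be the value of block number $n\bmod m$. Then $g$ is computable in logarithmic space. Every word in $[0,m)^m$ occurs at $m$ consecutive arguments with $m^2$ digits, so $n+g(n)$ is not definable.

For a natural example, we need a result of sieve theory~\cite[Theorem~10.5]{HR}; see also~\cite{May}. There is an absolute constant $K$ with the following property. Take $m\geq2$ pairwise non-proportional linear forms $a_ix+b_i$ with positive integer coefficients, whose product has no fixed prime divisor. Then, for infinitely many $x$, this product has at most $Km\log m$ prime factors.

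\begin{corollary}
The function $n\mapsto n+\omega(n)$ is not definable, even with arbitrary predicate gates.
\end{corollary}
\begin{proof}
Let $m\geq2$ and $\vec c\in[0,m)^m$. Choose pairwise coprime numbers $A_1,\ldots,A_m$, where $A_i$ is a product of $c_i$ distinct primes exceeding $m$. The conditions
\[
n\equiv0\pmod{(m!)^2},\qquad n+i\equiv A_i\pmod{A_i^2}\quad(1\leq i\leq m)
\]
describe a progression $n=n_0+Dx$, with $n_0>0$ and $D=(m!)^2\prod_iA_i^2$. The quotients $(n+i)/(iA_i)$ are pairwise non-proportional linear forms in $x$, with positive integer coefficients. No prime factor of $D$ divides any of their values. Any other prime exceeds $m$, and each form has just one root modulo it. So the product of the forms has no fixed prime divisor.

The sieve now gives an $n\geq2m$ with $\omega(n+i)\geq c_i$ for all $i$, and with $\sum_i(\omega(n+i)-c_i)\leq K'm\log m$, where $K'$ is absolute. Both inequalities survive the truncation of each $\omega(n+i)$ at $m$. A given word can thus arise from at most
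\[
\binom{m+\lfloor K'm\log m\rfloor}{m}\leq(3+3K'\log m)^m
\]
tuples $\vec c$. Hence at least $(m/(3+3K'\log m))^m$ words occur. For large $m$, this contradicts Theorem~\ref{theo:words}. \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have shown that, up to a fixed power of the output, arithmetic circuits define precisely what bounded arithmetic defines with the help of finitely many recursively enumerable tests. For predicates, the description is exact as it stands. Among logspace functions that keep a polynomial distance from the diagonal, being regressive is the only obstacle to definability. Near the diagonal there is a second obstacle, and it excludes $n+\omega(n)$.

Two matters are left open. First, we have not decided whether the exponent can be removed from Corollary~\ref{cor:sets}, and we have not found a natural undefinable {\em set}. Removing the exponent would be surprising: a definable set can be tabulated up to $n$ with $O(n^2)$ operations, and no fixed polynomial bound of this kind is known for $\BH$. Second, the gap needed in Theorem~\ref{theo:logspace} has been located only between $\sqrt{\log n}$ and $n^\delta$.

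\begin{thebibliography}{99}
\bibitem{Barth} D.~Barth, M.~Beck, T.~Dose, C.~Gla{\ss}er, L.~Michler and M.~Technau. Emptiness problems for integer circuits. In {\em MFCS 2017}, LIPIcs 83, article 33, 2017.
\bibitem{CDL} A.~Chiu, G.~Davida and B.~Litow. Division in logspace-uniform $\mathrm{NC}^1$. {\em RAIRO Theoretical Informatics and Applications}, 35:259--275, 2001.
\bibitem{Doty} D.~Doty, X.~Gu, J.~H. Lutz, E.~Mayordomo and P.~Moser. Zeta-dimension. arXiv:cs/0503052, 2005.
\bibitem{DP} I.~D\"untsch and I.~Pratt-Hartmann. Complex algebras of arithmetic. arXiv:0911.5246, 2009.
\bibitem{GRTW} C.~Gla{\ss}er, C.~Reitwie{\ss}ner, S.~Travers and M.~Waldherr. Satisfiability of algebraic circuits over sets of natural numbers. {\em Discrete Applied Mathematics}, 158:1394--1403, 2010.
\bibitem{HR} H.~Halberstam and H.-E. Richert. {\em Sieve Methods}. Academic Press, 1974.
\bibitem{HAB} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. {\em Journal of Computer and System Sciences}, 65:695--716, 2002.
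\bibitem{Imm} N.~Immerman. {\em Descriptive Complexity}. Springer, 1999.
\bibitem{JO} A.~Je\.z and A.~Okhotin. On the computational completeness of equations over sets of natural numbers. In {\em ICALP 2008}, LNCS 5126, pages 63--74, 2008.
\bibitem{May} J.~Maynard. Almost-prime $k$-tuples. arXiv:1205.4610, 2012.
\bibitem{MW} P.~McKenzie and K.~W. Wagner. The complexity of membership problems for circuits over sets of natural numbers. {\em Computational Complexity}, 16:211--244, 2007.
\bibitem{Nep} V.~A. Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. {\em Soviet Mathematics Doklady}, 11:1462--1465, 1970.
\bibitem{PD} I.~Pratt-Hartmann and I.~D\"untsch. Functions definable by numerical set-expressions. arXiv:0911.0105, 2009.
\bibitem{Sacher} S.~C. Sacher. Arithmetic circuits with division. arXiv:2506.12246, 2025.
\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In {\em STOC 1973}, pages 1--9, 1973.
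\end{thebibliography}
\end{document}
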